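\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stronger proton lifetime limits from bound neutron decays and a recoil veto}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We improve the lifetime reach in the channel $p\to\mu^+\pi^0$ in two ways. First, we count the isospin partner $n\to\mu^+\pi^-$ as signal, which is legitimate for every dimension-six operator. Second, we show that a neutrino which imitates either decay by single-nucleon knock-out must emit an energetic nucleon, and we bound the probability that this nucleon escapes from a liquid argon detector. For 400 kton-years in DUNE, the projected limit of $(0.85\text{--}1.1)\times10^{34}$ years rises to $(1.4\text{--}1.8)\times10^{34}$ years with no veto, and to $(4.2\text{--}5.1)\times10^{34}$ years with an ideal nucleon veto in the single-nucleon model. Existing data also gain. We prove that the limits of two searches without candidates add, in the presence of efficiency uncertainties. For dimension-six operators, the published Super-Kamiokande results then imply $\tau(p\to e^+\pi^0)>3.4\times10^{34}$ years, and a recast of the muon searches gives $\tau(p\to\mu^+\pi^0)>1.9\times10^{34}$ years, both at 90\% C.L. The best present limits are $2.4\times10^{34}$ and $1.6\times10^{34}$ years.}

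\maketitle

\section{Introduction}

No gauge principle of the Standard Model protects baryon number, and unified theories violate it through operators of dimension six~\cite{Weinberg,WilczekZee}. The usual benchmark for these operators is $p\to e^+\pi^0$. In some theories, such as flipped $SU(5)$~\cite{Ellis}, the channel
\begin{equation}
p\to\mu^+ +\pi^0
\label{eq:p}
\end{equation}
is also important. Super-Kamiokande (SK) has the strongest limits on both, $2.4\times10^{34}$ and $1.6\times10^{34}$ years respectively~\cite{SK20}. Throughout, $\tau$ denotes a partial lifetime and limits are at 90\% C.L. Hyper-Kamiokande is expected to approach $8\times10^{34}$ years with 1.9 Mton-years~\cite{HK}.

The prospects for liquid argon have looked more modest. Bueno et al.~\cite{Bueno} simulated many channels and found an efficiency near 45\% for Eq.~(\ref{eq:p}), limited by pion interactions in the nucleus. Gratieri, Guzzo and Peres~\cite{GGP} calculated the atmospheric neutrino background including flavor oscillations. For 400 kton-years in DUNE they obtained limits between $7.9\times10^{33}$ and $1.1\times10^{34}$ years. The DUNE collaboration projects similar values for the positron mode~\cite{TDR}. All these projections lie below the SK limits. At this efficiency and exposure, even a search for Eq.~(\ref{eq:p}) with no background would stop at $2.1\times10^{34}$ years.

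The aim of this article is to pass both the SK limits and this ceiling. We keep the set-up of Ref.~\cite{GGP} and add two ingredients:
\begin{itemize}
\item the bound neutron decay
\begin{equation}
n\to\mu^+ +\pi^- ,
\label{eq:n}
\end{equation}
which measures the same rate as Eq.~(\ref{eq:p}), and
\item a veto on the recoil nucleon that momentum conservation forces on the background.
\end{itemize}

Both have precedents. The isospin relation between the two decays is classical~\cite{Weinberg,WilczekZee}. SK recalls it in Ref.~\cite{SK17}, but sets a separate limit for each channel. Fan, Liao and Ma~\cite{Fan} use it in the direction opposite to ours, to bound the neutron modes from the proton limits, and they do not combine likelihoods. Proton vetoes appear in Ref.~\cite{Bueno} and neutron tagging in Ref.~\cite{SK16}. Nuclear effects have recently been simulated for argon~\cite{LUNAR} and for water~\cite{GiBUU}. To our knowledge, the new elements here are the combined limits, the inequality used to obtain them, and the analytic bounds on the veto. We perform no simulation. All numbers follow from the displayed formulas and from published inputs.

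Section~\ref{sec:kin} derives the recoil condition, and Section~\ref{sec:iso} gives the isospin relations for signal and background. Section~\ref{sec:bkg} bounds the background that survives the veto. The DUNE projections are in Section~\ref{sec:dune}, the limits from existing data in Section~\ref{sec:sk}, and the conclusions in Section~\ref{sec:conc}. The longer derivations are collected in the appendices.

\section{Kinematics of signal and background}
\label{sec:kin}

Let $E$ and $\vec P$ be the total energy and momentum of the muon and the pion, and let $m$ be the nucleon mass. We select events with the variable
\begin{equation}
\xi=E-|\vec P| .
\end{equation}
It is the smallest light-cone component of the pair momentum, so it does not require the neutrino direction. Light-cone variables are standard in nuclear physics~\cite{FS}.

Consider first a bound nucleon that decays without pion rescattering. Then $E=m-U$, where $U$ is the removal energy, and $\vec P$ is opposite to the momentum of the remnant nucleus. As in Ref.~\cite{GGP}, we limit that momentum to $\kappa=250$~MeV. We also take $U\le60$~MeV, which covers the mean energies of all the proton shells measured in argon~\cite{JLab}. The signal then has $\xi\ge628$~MeV. At least 16~MeV is needed to separate two nucleons from $^{40}$Ar, so any nucleon emitted later by the remnant has less than 44~MeV of kinetic energy.

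We assume that $\xi$ is measured to within 60~MeV and require a reconstructed value above 560~MeV. This cut keeps all of the signal just described. Any event that passes it has a true value
\begin{equation}
\xi\ge500~{\rm MeV}.
\label{eq:cut}
\end{equation}

Consider now a neutrino reaction that ejects $k$ nucleons from a nucleus $A$,
\begin{equation}
\nu+A\to\mu+\pi+N_1+\dots+N_k+R .
\label{eq:reaction}
\end{equation}
Suppose that the remnant $R$ has momentum at most $\kappa$, and put $a=\xi-\kappa>0$. We show in Appendix~\ref{app:kin} that the reaction is impossible if $a\ge km$. Otherwise the total kinetic energy of the nucleons obeys
\begin{equation}
T\ge\frac{a^2}{2(km-a)} .
\label{eq:recoil}
\end{equation}
This holds for every neutrino energy and direction and for every matrix element. The physical reason is that the neutrino brings in as much momentum as energy, while the selected pair takes away mostly energy.

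The background calculated in Ref.~\cite{GGP} is pion production on a single nucleon, so $k=1$. Equation~(\ref{eq:cut}) gives $a\ge250$~MeV, and hence
\begin{equation}
T\ge45~{\rm MeV}.
\label{eq:45}
\end{equation}
Every such background event therefore contains a nucleon more energetic than any nucleon in the signal. The bound grows quickly away from the edge of the cut. It is 120~MeV at $\xi=620$~MeV and 284~MeV at $\xi=750$~MeV.

For $k=2$ and the same $\kappa$, the bound at the edge is only 19~MeV. Multinucleon events are thus not guaranteed to be separable, and neither are events from the high-momentum tail of the nucleus. We allow for both in Section~\ref{sec:bkg}.

\section{Isospin relations for decay rates and cross-sections}
\label{sec:iso}

A dimension-six operator that mediates Eq.~(\ref{eq:p}) contains three first-generation quarks. Two of them can always be paired into a Lorentz-scalar color antitriplet, which is antisymmetric in flavor. The operator therefore has isospin $1/2$, and the Clebsch--Gordan coefficients give~\cite{Weinberg,WilczekZee}
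\begin{equation}
\Gamma(n\to\ell^+\pi^-)=2\,\Gamma,\qquad
\Gamma\equiv\Gamma(p\to\ell^+\pi^0)=1/\tau ,
\label{eq:two}
\end{equation}
for $\ell=e,\mu$. The relation does not depend on the Wilson coefficients or on the hadronic matrix elements. All our lifetime limits assume it, and we neglect isospin breaking. They do not apply to operators of higher dimension with isospin $3/2$.

In oxygen, nuclear dynamics cannot alter the factor of two. The $^{16}$O ground state has isospin zero, so the hadrons left by the decay have $I=1/2$ and $I_3=-1/2$. Single out one pion. The remaining hadrons have isospin $1/2$ or $3/2$, and the two cases do not interfere once those hadrons are summed over. The probabilities of $(\pi^-,\pi^0,\pi^+)$ are $(2/3,1/3,0)$ in the first case and $(1/6,1/3,1/2)$ in the second. The charged yield is therefore twice the neutral yield at every lepton and pion momentum, for any correlations and any rescattering.

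Argon has $Z=18$ protons and $N=22$ neutrons, so Eq.~(\ref{eq:two}) gives $2N/Z=2.44$ neutron decays for each proton decay. The neutron excess $\delta=(N-Z)/(N+Z)=0.1$ also changes the pion attenuation. In the eikonal model of Appendix~\ref{app:att}, the survival probabilities $f_-$ and $f_0$ of the $\pi^-$ and the $\pi^0$ satisfy
\begin{equation}
f_-\ge f_0^{\,1+\delta/2}
\label{eq:att}
\end{equation}
for any nuclear shape and any values of the cross-sections. With the efficiency $\epsilon_0=0.45$ of Ref.~\cite{GGP} and equal instrumental acceptance, this gives $\epsilon_-\ge0.43$ for Eq.~(\ref{eq:n}). We adopt $\epsilon_-=0.43$. For comparison, the simulated efficiency for $n\to e^+\pi^-$ is 44\%~\cite{Bueno,CDR}.

The charged channel brings its own background. Following Ref.~\cite{GGP}, we attribute pion production to the $\Delta(1232)$. Isospin then fixes the relative rates at each point of phase space, as listed in Table~\ref{tab:iso}. We count both muon charges as background.

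\begin{table}[htb]
\centering
\caption{Relative rates of pion production through the $\Delta$. The neutrino and antineutrino rows have separate normalizations.}
\begin{tabular}{|l|c|c|c|}
\hline
Reaction & Per nucleon & Per argon nucleus & Recoil\\
\hline
$\nu_\mu n\to\mu^-p\,\pi^0$ & 2 & 44 & $p$\\
$\nu_\mu p\to\mu^-p\,\pi^+$ & 9 & 162 & $p$\\
$\nu_\mu n\to\mu^-n\,\pi^+$ & 1 & 22 & $n$\\
\hline
$\bar\nu_\mu p\to\mu^+n\,\pi^0$ & 2 & 36 & $n$\\
$\bar\nu_\mu n\to\mu^+n\,\pi^-$ & 9 & 198 & $n$\\
$\bar\nu_\mu p\to\mu^+p\,\pi^-$ & 1 & 18 & $p$\\
\hline
\end{tabular}
\label{tab:iso}
\end{table}

\section{Oscillations and the atmospheric neutrino background}
\label{sec:bkg}

Let $b_0$ be the background to Eq.~(\ref{eq:p}) before any veto, and let $\bar f$ be the fraction of it due to antineutrinos. With three-flavor oscillations, a muon momentum resolution of 100~MeV and 400 kton-years, Ref.~\cite{GGP} finds $b_0=3.30$ for a cross-section tuned to MiniBooNE and $b_0=5.62$ for one tuned to bubble chamber data. We use these values and take no credit for the further reduction due to the cut on $\xi$.

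The ratios in Table~\ref{tab:iso} hold at each neutrino energy and direction. They therefore survive the integration over the flux and the oscillation probabilities, which enter only through $b_0$ and $\bar f$. With the same kinematic acceptance in both channels, the summed background is
\begin{equation}
b=\left[\frac{228}{44}(1-\bar f)+\frac{252}{36}\bar f\right]b_0\le7\,b_0 .
\label{eq:noveto}
\end{equation}

We now apply the veto. A proton obeying Eq.~(\ref{eq:45}) leaves a track of about 2~cm or more, and it is well above the 21~MeV threshold demonstrated by ArgoNeuT~\cite{ArgoNeuT}. We take these protons to be detected. A neutron can be tagged if it has a non-elastic collision inside the active volume.

Let the fiducial volume be a box with sides $L_1,L_2,L_3$, surrounded by a layer of active argon of thickness $d$. Let the vertices be uniformly distributed in the box, and let $\lambda$ be an upper bound on the non-elastic mean free path. Appendix~\ref{app:esc} shows that the probability of leaving before such a collision satisfies
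\begin{equation}
P_{\rm esc}\le\lambda\,e^{-d/\lambda}\left(L_1^{-2}+L_2^{-2}+L_3^{-2}\right)^{1/2}.
\label{eq:esc}
\end{equation}
The bound holds for any distribution of neutron directions and any number of elastic deflections. In particular, the up--down asymmetry caused by oscillations does not affect it.

We model a DUNE module as an active box of $12\times14\times58$~m$^3$~\cite{TDR4}. A margin $d=0.8$~m leaves a fiducial box of $10.4\times12.4\times56.4$~m$^3$, which holds 10 kton. We take $\lambda=1$~m, somewhat above the nuclear interaction length of 0.86~m~\cite{PDG}. Then $P_{\rm esc}\le0.057$. If a collision is recognized with efficiency $\eta$, a neutron survives the veto with probability at most
\begin{equation}
q=1-0.943\,\eta .
\end{equation}
The rows of Table~\ref{tab:iso} with a recoil neutron give
\begin{equation}
b\le q\left[\frac{22}{44}(1-\bar f)+\frac{234}{36}\bar f\right]b_0
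=q\left(\frac12+6\bar f\right)b_0 .
\label{eq:veto}
\end{equation}

Finally, suppose that a fraction $\varphi$ of each class of events falls outside the single-nucleon model, through correlations or rescattering. If none of these events is vetoed,
\begin{equation}
\frac{b}{b_0}\le7\varphi+(1-\varphi)\,q\left(\frac12+6\bar f\right).
\label{eq:phi}
\end{equation}
The model of Ref.~\cite{GGP} has $\varphi=0$. We do not calculate $\varphi$ or $\eta$, and both need a simulation. The true $\varphi$ may be sizable, since the background in water is sensitive to the nucleon momentum distribution~\cite{GiBUU}.

\section{Projected limits on the proton lifetime}
\label{sec:dune}

One kton of argon contains $2.7\times10^{32}$ protons and $3.3\times10^{32}$ neutrons. By Eq.~(\ref{eq:two}), the expected signal in the two channels together is $K/\tau$, where for 400 kton-years
\begin{equation}
K=400\,(2.7\,\epsilon_0+2\times3.3\,\epsilon_-)\times10^{32}~{\rm yr}=1.62\times10^{35}~{\rm yr}.
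\label{eq:K}
\end{equation}
The proton channel alone has $K=4.86\times10^{34}$~yr, so the signal grows by a factor of 3.3.

We merge the two channels into one count and use the same statistical prescription as Refs.~\cite{Bueno,GGP}. With $n_0$ the integer nearest to $b$, the excluded signal $S$ solves
\begin{equation}
e^{-S}\,\frac{\sum_{n=0}^{n_0}(b+S)^n/n!}{\sum_{n=0}^{n_0}b^n/n!}=0.1 ,
\label{eq:S}
\end{equation}
and the limit is $\tau>K/S$. For $b=0$ one has $S=2.30$, which gives the single-channel ceiling of $2.1\times10^{34}$ years.

Table~\ref{tab:dune} shows the results, with $b$ set to the upper bound in Eq.~(\ref{eq:noveto}) or Eq.~(\ref{eq:veto}). Rows A and D hold for any antineutrino fraction. Rows B and C use no neutron tag and assume a value of $\bar f$. The value 0.2 is the antineutrino share of all atmospheric charged-current muon events in Ref.~\cite{Rubbia}, and 0.5 is a more pessimistic choice.

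\begin{table}[htb]
\small
\centering
\caption{Projected limits on $\tau(p\to\mu^+\pi^0)$, in units of $10^{34}$ years, for 400 kton-years. The first row is quoted from Ref.~\cite{GGP} and uses the proton channel only. Rows A--D use both channels, and rows B--D assume $\varphi=0$.}
\begin{tabular}{|l|c|ccc|ccc|}
\hline
 & & \multicolumn{3}{c|}{MiniBooNE tune} & \multicolumn{3}{c|}{Bubble tune}\\
Selection & $b/b_0$ & $b$ & $S$ & $\tau$ & $b$ & $S$ & $\tau$\\
\hline
Ref.~\cite{GGP} & 1 & 3.30 & 4.31 & 1.13 & 5.62 & 5.71 & 0.85\\
\hline
A: no veto & 7 & 23.1 & 9.2 & 1.8 & 39.3 & 11.5 & 1.4\\
B: proton veto, $\bar f=0.5$ & 3.5 & 11.55 & 7.4 & 2.2 & 19.7 & 8.9 & 1.8\\
C: proton veto, $\bar f=0.2$ & 1.7 & 5.61 & 5.7 & 2.8 & 9.55 & 6.9 & 2.4\\
D: full veto, $\eta=1$ & 0.37 & 1.22 & 3.2 & 5.1 & 2.08 & 3.8 & 4.2\\
\hline
\end{tabular}
\label{tab:dune}
\end{table}

With no veto, the limit improves by a factor of 1.6 to 1.7. Row C exceeds the single-channel ceiling for both cross-sections, and row D improves on Ref.~\cite{GGP} by a factor of 4.5 to 5. The intermediate rows also describe imperfect vetoes. By Eq.~(\ref{eq:phi}), row C is reached for any $\bar f$ if $\eta=0.8$ and $\varphi=0$, or if $\eta=1$ and $\varphi=0.2$.

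The gain from the second channel does not rely on $\Delta$ dominance or on the single-nucleon model. The full simulation of Ref.~\cite{Bueno} gives an efficiency of 44.8\% for both the $\mu\pi^0$ and the $\mu\pi^\pm$ topologies, the latter studied for $n\to\mu^-\pi^+$. The backgrounds are 0.8 and 2.6 events per 100 kton-years. Taking these numbers as independent of the muon charge, and adding no veto of ours, we have $K=1.67\times10^{35}$~yr, $b=13.6$ and $S=7.8$. The limit is then $2.1\times10^{34}$ years, against $1.1\times10^{34}$ years from the proton channel with the same inputs.

These projections share the idealized reconstruction of Refs.~\cite{Bueno,GGP}. Charged pions often interact in the liquid, which degrades their energy measurement~\cite{DUNEreco}. If $\epsilon_-$ were halved with no reduction of the background, the limits in rows A--D would be multiplied by 0.65. This would remove the gain in row A and leave $(2.7\text{--}3.3)\times10^{34}$ years in row D.

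\section{Limits on the proton lifetime from existing data}
\label{sec:sk}

SK has searched for both members of each isospin pair. The results are listed in Table~\ref{tab:sk}. For a given lepton, the two searches select different combinations of showering and non-showering rings, so their samples are disjoint. By Eq.~(\ref{eq:two}), a limit on the neutron mode is a limit twice as large on $\tau$.

\begin{table}[htb]
\centering
\caption{SK results~\cite{SK20,SK17,PDG}. Lifetimes are in units of $10^{34}$ years. The last column is the limit $\tau_i$ that each search alone places on the proton mode.}
\begin{tabular}{|l|c|c|c|c|}
\hline
Mode & Candidates & Background & Published limit & $\tau_i$\\
\hline
$p\to e^+\pi^0$ & 0 & 0.59 & 2.4 & 2.4\\
$n\to e^+\pi^-$ & 0 & 0.41 & 0.53 & 1.06\\
\hline
$p\to\mu^+\pi^0$ & 1 & 0.94 & 1.6 & 1.6\\
$n\to\mu^+\pi^-$ & 1 & 0.77 & 0.35 & 0.70\\
\hline
\end{tabular}
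\label{tab:sk}
\end{table}

The published limits are Bayesian, with a flat prior in $\Gamma$. Efficiencies and backgrounds are integrated over separate priors. Let $K_i\Gamma$ be the expected signal in search $i$, summed over its run periods and signal regions. When there is no candidate, the background contributes only a constant factor, and the likelihood is
\begin{equation}
L_i(\Gamma)\propto\left\langle e^{-K_i\Gamma}\right\rangle ,
\label{eq:L}
\end{equation}
where the average is over the prior of $K_i$. The joint likelihood has the same form with $K_1+K_2$ in the exponent.

For exactly known efficiencies, the two lifetime limits simply add. Appendix~\ref{app:comb} proves that the limit $\tau_{12}$ from the joint likelihood still satisfies
\begin{equation}
\tau_{12}\ge\tau_1+\tau_2
\label{eq:add}
\end{equation}
under either of the following conditions:
\begin{itemize}
\item[(i)] $K_1$ and $K_2$ are independent, with arbitrary priors;
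\item[(ii)] $K_1$ and $K_2$ are correlated in any way, and $K_i\le5.32\,\tau_i$ on the support of the priors.
\end{itemize}
Condition (i) is the convention used by SK to combine signal regions~\cite{SK20,SK16}. Condition (ii) covers shared errors, such as those from pion rescattering. Since an exactly known efficiency has $K_i=2.30\,\tau_i$, it only requires that the true efficiency be less than about twice its nominal value.

Equation~(\ref{eq:add}) needs no information beyond the two published limits. For the positron modes their sum is $3.46\times10^{34}$ years. Allowing for the rounding of the inputs, we obtain
\begin{equation}
\tau(p\to e^+\pi^0)>3.4\times10^{34}~{\rm years}.
\label{eq:e}
\end{equation}

Each muon search has one candidate, so Eq.~(\ref{eq:add}) does not apply and we recast the likelihoods instead. At fixed efficiency they have the form $(b_i+K_i\Gamma)e^{-K_i\Gamma}$. The excluded signal $S_i$ then solves
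\begin{equation}
e^{-S_i}\left(1+\frac{S_i}{1+b_i}\right)=0.1 .
\end{equation}
The backgrounds in Table~\ref{tab:sk} give $S_1=3.295$ and $S_2=3.368$. We set $K_i=S_i\tau_i$, so that each likelihood reproduces the published limit, including the loss due to systematic errors. This gives $K_1=5.27\times10^{34}$~yr and $K_2=2.36\times10^{34}$~yr.

In the variable $x=(K_1+K_2)\Gamma$, the joint posterior is proportional to $(1+0.735x)(1+0.401x)e^{-x}$. Its normalized integral above $x$ is
\begin{equation}
e^{-x}\left(1+0.633\,x+0.108\,x^2\right),
\end{equation}
which equals 0.1 at $x=3.95$. The limit is $(K_1+K_2)/x$, that is,
\begin{equation}
\tau(p\to\mu^+\pi^0)>1.9\times10^{34}~{\rm years}.
\label{eq:mu}
\end{equation}

Unlike Eq.~(\ref{eq:e}), this is an approximation to the full SK likelihood. Dividing a search into bins leaves the form of the likelihood unchanged, but replaces $b_i$ by the background in the bin of the candidate divided by that bin's share of the signal. To test the effect we halve or double each $b_i$ and recalibrate $K_i$. The four combinations give limits between $1.8\times10^{34}$ and $2.1\times10^{34}$ years, all above the published value.

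\section{Conclusions}
\label{sec:conc}

For dimension-six operators, the decays $p\to\ell^+\pi^0$ and $n\to\ell^+\pi^-$ measure a single rate. Combining the existing searches raises the limit on $p\to\mu^+\pi^0$ from $1.6\times10^{34}$ to $1.9\times10^{34}$ years, and the limit on $p\to e^+\pi^0$ from $2.4\times10^{34}$ to $3.4\times10^{34}$ years. The second result raises the lower bound on the mass of the mediating boson by about 9\%. The neutron modes inherit half of these limits, $9.6\times10^{33}$ and $1.7\times10^{34}$ years, which exceed the indirect bounds of $8\times10^{33}$ and $1.2\times10^{34}$ years in Ref.~\cite{Fan}.

The gain is larger in argon, where the second channel more than triples the signal. With the inputs of Ref.~\cite{GGP}, the DUNE reach in the muon mode rises from $(0.85\text{--}1.1)\times10^{34}$ to $(1.4\text{--}1.8)\times10^{34}$ years without any veto. Every background event of the single-nucleon model contains a nucleon above 45~MeV, and at most 6\% of the neutrons among them leave the detector without a non-elastic collision. An ideal veto therefore gives $(4.2\text{--}5.1)\times10^{34}$ years in that model.

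These DUNE figures are projections, and they remain below the ten-year reach of Hyper-Kamiokande. How much of the veto gain can be realized depends on the multinucleon fraction, on the neutron tagging efficiency and on the reconstruction of charged pions. Equations~(\ref{eq:phi})--(\ref{eq:S}) convert a determination of these three quantities into a lifetime limit.

\appendix

\section{Kinematics}
\label{app:kin}

Let the neutrino in Eq.~(\ref{eq:reaction}) have energy $E_\nu$ and direction $\hat n$. Let $\vec Q$ be the total momentum of the $k$ nucleons and $(E_R,\vec p_R)$ the four-momentum of the remnant. The removal energy $U=E_R+km-M_A$ is non-negative, because the nucleus is bound. Conservation of energy and of momentum along $\hat n$ reads
\begin{equation}
E_\nu=E+T+U,\qquad E_\nu=(\vec P+\vec Q+\vec p_R)\cdot\hat n .
\end{equation}
Eliminating $E_\nu$ gives
\begin{equation}
\vec Q\cdot\hat n=T+U+E-\vec P\cdot\hat n-\vec p_R\cdot\hat n\ \ge\ T+a .
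\end{equation}
The nucleons have total energy $T+km$ and invariant mass at least $km$, so $|\vec Q|^2\le T^2+2kmT$. For $a>0$ it follows that $(T+a)^2\le T^2+2kmT$, or
\begin{equation}
a^2\le2T(km-a).
\end{equation}
This is impossible for $a\ge km$, and it is Eq.~(\ref{eq:recoil}) otherwise. Equality requires $U=0$, $|\vec p_R|=\kappa$, equal nucleon momenta, and $\vec P$, $\vec Q$ and $\vec p_R$ all directed along $\hat n$.

\section{Pion attenuation}
\label{app:att}

We give protons and neutrons the same density profile $\rho$ and the same momentum distribution, with uncorrelated fractions $x=(1-\delta)/2$ and $y=(1+\delta)/2$. A pion moves on a straight line. It is lost through a collision with one nucleon or through absorption on two.

Let $\sigma_1$ and $\sigma_3$ be the pion--nucleon cross-sections with isospin $1/2$ and $3/2$. Then $\sigma(\pi^-n)=\sigma_3$ and $\sigma(\pi^-p)=(\sigma_3+2\sigma_1)/3$, and the $\pi^0$ cross-section on either nucleon is the average of these two. The collision rates per unit length are
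\begin{equation}
\Lambda_0=\rho\,\frac{2\sigma_3+\sigma_1}{3},\qquad
\Lambda_-=\Lambda_0+\rho\,\delta\,\frac{\sigma_3-\sigma_1}{3}\le\left(1+\frac\delta2\right)\Lambda_0 .
\end{equation}

Absorption on an isoscalar pair does not depend on the pion charge. The isovector pairs $pp$, $pn$ and $nn$ have weights $x^2$, $xy$ and $y^2$. They absorb the pion in states of total isospin 0 or 1, with strengths $a_0,a_1\ge0$. The Clebsch--Gordan coefficients give the rates
\begin{equation}
\Lambda_-^{\rm abs}=\frac{a_0}{3}x^2+\frac{a_1}{2}(x^2+xy),\qquad
\Lambda_0^{\rm abs}=\frac{a_0}{3}xy+\frac{a_1}{2}(x^2+y^2).
\end{equation}
Since $y\ge x$, we have $\Lambda_-^{\rm abs}\le\Lambda_0^{\rm abs}$. The optical depths along every path therefore obey $t_-\le(1+\delta/2)\,t_0$. Averaging over paths and using Jensen's inequality,
\begin{equation}
f_-=\left\langle e^{-t_-}\right\rangle\ge\left\langle (e^{-t_0})^{1+\delta/2}\right\rangle\ge f_0^{\,1+\delta/2}.
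\end{equation}

\section{Escape of neutrons}
\label{app:esc}

Follow the neutron in unbounded argon up to its first non-elastic collision. The shape of this path is independent of the vertex position. Its length $\ell$ exceeds $s$ with probability at most $e^{-s/\lambda}$. Let $\hat u$ be the unit tangent, and let $R_i^\pm\ge0$ be the largest displacements in the two directions of axis $i$. Then
\begin{equation}
R_i\equiv R_i^++R_i^-\le\int_0^\ell|u_i|\,ds\le\ell .
\end{equation}

Write $z_+=\max(z,0)$. For a given path, the fraction of vertices from which it crosses the outer face $\pm i$ is at most $(R_i^\pm-d)_+/L_i$. The sum over the six faces is at most
\begin{equation}
\sum_i\frac{(R_i-d)_+}{L_i}\le\frac{(\ell-d)_+}{\ell}\sum_i\frac{R_i}{L_i}
\le(\ell-d)_+\Big(\sum_iL_i^{-2}\Big)^{1/2}.
\end{equation}
The first step uses $R_i\le\ell$. The second applies the Cauchy--Schwarz inequality to $\sum_i|u_i|/L_i$. Finally, $\langle(\ell-d)_+\rangle\le\int_d^\infty e^{-s/\lambda}ds=\lambda e^{-d/\lambda}$, which proves Eq.~(\ref{eq:esc}).

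\section{Combination of searches without candidates}
\label{app:comb}

We assume $K_i>0$ and $\langle1/K_i\rangle<\infty$, which is the condition for the posteriors to be normalizable. By Eq.~(\ref{eq:L}), the posterior probability of a rate above $\Gamma$ is
\begin{equation}
F_i(\Gamma)=\frac{\langle e^{-K_i\Gamma}/K_i\rangle}{\langle1/K_i\rangle},
\label{eq:F}
\end{equation}
and the limit is defined by $F_i(1/\tau_i)=\alpha=0.1$. Define $F$ in the same way from $K=K_1+K_2$. Put
\begin{equation}
\Gamma_*=\frac1{\tau_1+\tau_2},\qquad\theta_i=\tau_i\Gamma_*,\qquad\theta_1+\theta_2=1 .
\end{equation}
Since $F$ is decreasing, Eq.~(\ref{eq:add}) follows once we show that $F(\Gamma_*)\le\alpha$.

\emph{Condition (i).} Let $\langle\cdot\rangle_\Gamma$ denote the normalized average with the extra weight $e^{-K\Gamma}$. Because $K_1$ and $K_2$ are independent, this weight factorizes, and Eq.~(\ref{eq:F}) gives
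\begin{equation}
H_i\equiv-\frac{d\ln F_i}{d\Gamma}=\frac1{\langle1/K_i\rangle_\Gamma},\qquad
H\equiv-\frac{d\ln F}{d\Gamma}=\frac1{\langle1/K\rangle_\Gamma}.
\end{equation}
For $0<w<1$, the Cauchy--Schwarz inequality gives $1/K\le w^2/K_1+(1-w)^2/K_2$. Averaging this with $w=H_1/(H_1+H_2)$ yields $H\ge H_1+H_2$, the classical inequality for harmonic means. Integrating from zero, we obtain $F\le F_1F_2$.

Each $F_i$ is an average of $e^{-K_i\Gamma}$ over a probability measure that does not depend on $\Gamma$. The function $z^{\theta_i}$ is concave, so
\begin{equation}
F_i(\Gamma_*)=F_i(\theta_i/\tau_i)\le F_i(1/\tau_i)^{\theta_i}=\alpha^{\theta_i}.
\end{equation}
Hence $F(\Gamma_*)\le\alpha^{\theta_1+\theta_2}=\alpha$.

\emph{Condition (ii).} Let $g(u)=(e^{-u}-\alpha)/u$. By Eq.~(\ref{eq:F}), we have $\langle g(K_i/\tau_i)\rangle=0$, and $F(\Gamma_*)\le\alpha$ is equivalent to $\langle g(K\Gamma_*)\rangle\le0$. The second derivative
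\begin{equation}
g''(u)=\frac2{u^3}\left[e^{-u}\left(1+u+\frac{u^2}2\right)-\alpha\right]
\end{equation}
is positive for $0<u\le5.32$, because the bracket is decreasing and is still positive at $u=5.32$. Now $K\Gamma_*=\theta_1K_1/\tau_1+\theta_2K_2/\tau_2$ is a convex combination of two points of this interval. Therefore
\begin{equation}
\langle g(K\Gamma_*)\rangle\le\theta_1\langle g(K_1/\tau_1)\rangle+\theta_2\langle g(K_2/\tau_2)\rangle=0
\end{equation}
for any joint distribution of $K_1$ and $K_2$.

Equation~(\ref{eq:add}) is an equality when $K_2$ is a fixed multiple of $K_1$, so it cannot be improved using the two limits alone.

\begin{thebibliography}{99}
\bibitem{Weinberg} S. Weinberg, Phys. Rev. Lett. 43 (1979) 1566.
\bibitem{WilczekZee} F. Wilczek and A. Zee, Phys. Rev. Lett. 43 (1979) 1571.
\bibitem{Ellis} J. Ellis, M.A.G. Garcia, N. Nagata, D.V. Nanopoulos and K.A. Olive, JHEP 05 (2020) 021.
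\bibitem{SK20} A. Takenaka et al. (Super-Kamiokande), Phys. Rev. D 102 (2020) 112011, arXiv:2010.16098.
\bibitem{HK} K. Abe et al. (Hyper-Kamiokande), arXiv:1805.04163.
\bibitem{Bueno} A. Bueno et al., JHEP 04 (2007) 041, hep-ph/0701101.
\bibitem{GGP} D.R. Gratieri, M.M. Guzzo and O.L.G. Peres, arXiv:1704.03927.
\bibitem{TDR} B. Abi et al. (DUNE), arXiv:2002.03005.
\bibitem{SK17} K. Abe et al. (Super-Kamiokande), Phys. Rev. D 96 (2017) 012003, arXiv:1705.07221.
\bibitem{Fan} W.-Q. Fan, Y. Liao and X.-D. Ma, arXiv:2604.24613.
\bibitem{SK16} K. Abe et al. (Super-Kamiokande), Phys. Rev. D 95 (2017) 012004, arXiv:1610.03597.
\bibitem{LUNAR} J.A. Nowak, arXiv:2606.30872.
\bibitem{GiBUU} Q. Yan, A. Takenaka, K. Gallmeister, X. Lu, U. Mosel and Y. Zheng, arXiv:2602.23063.
\bibitem{FS} L.L. Frankfurt and M.I. Strikman, Phys. Rept. 76 (1981) 215.
\bibitem{JLab} L. Jiang et al. (Jefferson Lab Hall A), Phys. Rev. D 105 (2022) 112002.
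\bibitem{CDR} R. Acciarri et al. (DUNE), arXiv:1512.06148.
\bibitem{ArgoNeuT} R. Acciarri et al. (ArgoNeuT), Phys. Rev. D 90 (2014) 012008.
\bibitem{TDR4} B. Abi et al. (DUNE), arXiv:2002.03010.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.
\bibitem{Rubbia} A. Rubbia, hep-ph/0407297.
\bibitem{DUNEreco} S. Abbaslu et al. (DUNE), arXiv:2601.05697.
\end{thebibliography}

\end{document}
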